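\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Uniform polynomial approximation with arbitrary weights\\
and on arbitrary compact subsets of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

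\begin{abstract}
We show that, for every weight on the real line, Jackson's inequality is a converse
of the Markov--Bernstein inequality. If $f^{(r)}$ obeys the best pointwise bound that
holds for the $r$th derivatives of polynomials of degree $n$ and weighted norm one,
then $f$ can be approximated by polynomials of degree $<n$ with weighted error at most
$20r\log(n+1)$. The logarithm cannot be removed. This gives direct and inverse theorems
that match up to $\log n$, with no regularity assumptions on the weight. On an arbitrary
compact subset of the line, without a weight or with a doubling one, we prove direct and
inverse theorems of every order that match with no logarithmic loss, and with constants
independent of the set.
\end{abstract}

\section{Introduction}

By a \emph{weight} we mean a function $w:\R\to[0,\infty)$ that is positive at infinitely
many points and for which $x^nw(x)$ is bounded for every $n\ge0$. Nothing else is
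required. Weights on $[-1,1]$ are extended by zero, and $w=\chi_S$ corresponds to
unweighted approximation on a bounded set $S$. We write $\|f\|_S:=\sup_S|f|$ and
$\|f\|:=\|f\|_\R$, and let $\Pi_n$ be the space of real polynomials of degree $<n$.
For real functions $f$ with $\|wf\|<\infty$, put
\[
E_n(f)_w:=\inf_{P\in\Pi_n}\|w(f-P)\| .
\]

The basic problem is to find a measure of smoothness of $f$ that bounds $E_n(f)_w$ from
above and is in turn bounded by the numbers $E_k(f)_w$. For Jacobi weights this was done
by Ditzian and Totik \cite{dt}. Mastroianni and Totik \cite{mt2000,mt2001} studied
doubling weights and the subclass $A^*$, defined by the condition
$w(x)\le L|I|^{-1}\int_Iw$ for all intervals $I\subset[-1,1]$ and $x\in I$, and they
solved the problem for generalized Jacobi weights. Our starting point is the following
extension of their result, due to Kopotun.

\begin{theorema}[\cite{kop}, Theorems 6.1 and 7.1]\label{thmA}
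Suppose that $w\in A^*$ vanishes at most on a finite set $\mathcal Z$ and does not change
rapidly away from it, in the sense of \cite[Definition 3.1]{kop}. Then, for $r\in\N$ and
all sufficiently large $n$,
\[
E_n(f)_w\le c\,\w_\varphi^r(f,1/n)_w\quad\text{and}\quad
\w_\varphi^r(f,1/n)_w\le cn^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_w ,
\]
where $\w_\varphi^r$ is the sum of a weighted main part modulus and of local best
approximations near the points of $\mathcal Z$, and $c=c(r,w)$.
\end{theorema}

(The norm in \cite{kop} is the essential supremum, which is equivalent to ours for
continuous functions and $A^*$ weights.) There is a parallel theory for regular
exponential weights, surveyed in \cite{lsurvey}. For general weights, Lubinsky
\cite{lub} on the line and Damelin \cite{dam} on an interval determined when
$E_n(f)_w\le\eta_n\|wf'\|$ holds with some $\eta_n\to0$. For compact sets with infinitely
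many components, Andrievskii \cite{and} described H\"older classes by polynomial
approximation under geometric conditions on the set. We know of no direct theorem with a
matching inverse that is free of regularity assumptions on the weight or on the set.

The aim of this paper is to prove such theorems. Smoothness will be measured against the
\emph{pointwise Markov--Bernstein factor}
\begin{equation}\label{B}
B_{n,r}(x):=\max\bigl\{|P^{(r)}(x)| : P\in\Pi_{n+1},\ \|wP\|\le1\bigr\},
\qquad x\in\R,\ n\ge r .
\end{equation}
Our first main result (Theorem~\ref{direct1}) is that, for \emph{every} weight,
\begin{equation}\label{main1}
|f^{(r)}|\le B_{n,r}\ \text{ a.e.}\quad\Longrightarrow\quad E_n(f)_w\le20\,r\log(n+1).
\end{equation}
Thus the Markov--Bernstein inequality alone determines a Jackson inequality. The
logarithm is necessary for each $r$ (Theorem~\ref{sharp}). The associated $K$-functional
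satisfies an inverse theorem (Theorem~\ref{inverse}(i)), and there is a consequence for
$\mathbb L_p(\mu)$ with an arbitrary measure $\mu$ (Corollary~\ref{Lp}).

Our second main result (Theorems~\ref{direct2} and \ref{inverse}(ii)) is that, for
\emph{every} infinite compact set $S\subset\R$ and every doubling weight on $S$,
\begin{equation}\label{main2}
E_{cn}(f)_w\le c\,\w_r(f,n)_w\quad\text{and}\quad
\w_r(f,n)_w\le cn^{-r}\sum_{k=r}^nk^{r-1}E_k(f)_w .
\end{equation}
The modulus $\w_r$, defined in \eqref{modulus}, is built from $r$th divided differences.
Its step is the reciprocal of the Markov--Bernstein factor of $S$. The constant $c$
depends only on $r$ and the doubling constant, so for $w=\chi_S$ it depends only on $r$.
All $A^*$ weights on $[-1,1]$ are included, whatever their zeros.

Two limitations should be mentioned. Estimate \eqref{main1} says little when the natural
rate is itself logarithmic, as it is for $e^{-|x|}$. Also, the factors \eqref{B} are
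defined by an extremal problem, and we do not evaluate them for new sets or weights.

A qualitative forerunner of \eqref{main1} is the theorem of Borwein and Erd\'elyi
\cite{be} that a smooth Markov system is dense exactly when it admits no bounded
Bernstein inequality on any subinterval. Jackson type estimates for Markov and Chebyshev
systems were given by Borwein \cite{bor} and Bojanov \cite{boj}. The idea of letting
polynomials define the scale of smoothness goes back to Dubiner \cite{dub}. The proof of
\eqref{main1} rests on an estimate for the Peano kernel of a divided difference with
arbitrary nodes, which we obtain by comparing compressions of two Hermitian matrices to
random subspaces. The formula for the eigenvalue density used there is due to Metcalfe
\cite{met}. The link between such matrices and B-splines was noticed by Okounkov (see
\cite[\S8]{ov}).

\section{Markov--Bernstein factors and associated moduli of smoothness}

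For $X=\{x_0<\dots<x_n\}$, let $\pi_X(x):=\prod_i(x-x_i)$, and let $L_Xf$ be the Lagrange
interpolant of $f$ on $X$. Put
\[
[X]f:=\sum_{i=0}^n\frac{f(x_i)}{\pi_X'(x_i)},\qquad
|X|_w:=\sum_{i=0}^n\frac1{w(x_i)|\pi_X'(x_i)|},
\]
so that $|[X]f|\le|X|_w\|wf\|$. Whenever $|X|_w$ appears, it is understood that $w>0$ on
$X$.

The function $B_{n,r}$ is positive, continuous, and nondecreasing in $n$. For any weight
and $n\ge r$, define
\begin{equation}\label{K}
K_r(f,n)_w:=\inf_{g^{(r-1)}\in\mathrm{AC}_{\rm loc}(\R)}
\Bigl(\|w(f-g)\|+\bigl\|g^{(r)}/B_{n,r}\bigr\|_{\mathbb L_\infty(\R)}\Bigr).
\end{equation}
For $r=1$, this is equivalent to a modulus of continuity.

\begin{proposition}
Let $d_n(x,y):=\bigl|\int_x^yB_{n,1}\bigr|$ and
\[
\w:=\sup_{w(x)w(y)>0}\frac{|f(x)-f(y)|}{1/w(x)+1/w(y)+d_n(x,y)} .
\]
Then $\w\le K_1(f,n)_w\le2\w$.
\end{proposition}

\begin{proof}
The first estimate follows from the triangle inequality. If $\lambda>\w$, then McShane's
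function $g(x):=\inf_{w(y)>0}\{f(y)+\lambda/w(y)+\lambda d_n(x,y)\}$ satisfies
$w|f-g|\le\lambda$ and $|g'|\le\lambda B_{n,1}$ a.e.
\end{proof}

Now let $S\subset\R$ be an infinite compact set. For $x\in S$, $h>0$ and $n\in\N$, put
\[
\frac1{\rho_n(x)}:=\max_P|P'(x)|,\qquad
M_n(x,h):=\max_P\ \max_{z\in\C,\ |z-x|\le h}|P(z)| ,
\]
where $P$ runs over the complex polynomials of degree $\le n$ with $\|P\|_S\le1$. Taking
real parts, we see that $1/\rho_n$ is the factor $B_{n,1}$ of the weight $\chi_S$. Set
$\rho_0:=\infty$ and
\[
w(x,h):=\sup_{|y-x|\le h}w(y),\qquad w_n(x):=w(x,\rho_n(x)).
\]

\begin{definition}
A weight $w$ that vanishes outside $S$ is \emph{doubling on $S$}, with constant $L$, if
$w_{\lfloor n/2\rfloor}(x)\le Lw_n(x)$ for all $x\in S$ and $n\in\N$.
\end{definition}

\begin{remark}
For every $S$, the weight $\chi_S$ is doubling with $L=1$. If $S=[-1,1]$, then
$\rho_n(x)\sim n^{-1}\sqrt{1-x^2}+n^{-2}$. If, in addition, $w\in A^*$, then
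$w(x,h)\sim h^{-1}\int_{x-h}^{x+h}w$ for $h\le2$. Since the integrals of an $A^*$ weight
are doubling \cite{mt2000}, such a weight is doubling on $[-1,1]$ in our sense.
\end{remark}

For a doubling weight on $S$, the \emph{modulus of smoothness of order $r$} is
\begin{equation}\label{modulus}
\w_r(f,n)_w:=\sup_{T\subset S,\ \#T=r+1}\
\frac{|[T]f|}{|T|_w+\sum_{t\in T}w_n(t)^{-1}\rho_n(t)^{-r}} .
\end{equation}
For example, if $w=\chi_S$ and the points of $T$ are equally spaced with step
$h\le\min_T\rho_n$, then the quotient is comparable to $|\Delta_h^rf|$. Both \eqref{K}
and \eqref{modulus} are seminorms that vanish on $\Pi_r$ and do not exceed $\|wf\|$.

\section{Some properties of doubling weights on compact sets}

In statements about $S$, the letter $c$ denotes positive constants that depend at most
on $L$ and $r$.

We begin with a construction. Let $P$ be a complex polynomial of degree $\le n$ with
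$\|P\|_S\le1$. Write $1+|P|^2=|F|^2$ on $\R$, where $F$ has degree $\le n$ and all of its
zeros lie in the open lower half-plane. Then $\|F\|_S\le\sqrt2$. In the closed upper
half-plane, $|P|\le|F|$ by the maximum principle, and $u:=\log|F|$ is harmonic,
nonnegative, and nondecreasing on vertical rays. Harnack's inequality gives
\begin{equation}\label{harnack}
u(x+iR)\le3u(y+iR)\le3(R/h)\,u(y+ih),\qquad x,y\in\R,\ |x-y|\le R,\ 0<h\le R,
\end{equation}
and $u(y+ih)/h$ is nonincreasing in $h$. In particular,
\begin{equation}\label{PF}
\log|P(z)|\le3u(x+iR)\qquad\text{if }|z-x|\le R,\ \Im z\ge0 .
\end{equation}
Since $P(z)$ may be replaced by $\overline{P(\bar z)}$, only the upper half of the disc
matters in the definition of $M_n(x,R)$.

\begin{lemma}\label{basic}
Let $x,y\in S$, $h>0$, $j\in\N$ and $1\le k\le n$. There is an absolute constant
$c_0\ge1$ such that
\begin{enumerate}[\rm(i)]
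\item $M_n(x,h)\ge\max\{1,h/\rho_n(x)\}$ and $M_n(x,h)^j\le M_{jn}(x,h)$;
\item $\rho_n(x)\le6(k/n)\rho_k(x)$;
\item $\log M_n(x,R)\le9(R/h)\log(2M_n(y,h))$ if $R\ge\max\{h,|x-y|\}$;
\item $M_n(x,\rho_n(x))\le c_0$;
\item $\rho_n(y)\ge\rho_n(x)/(2c_0)$ if $|x-y|\le\rho_n(x)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Cauchy's estimate and by taking powers. For (ii), let $P$ be a real
extremal polynomial for $\rho_k(x)$, and let $j\ge n/(3k)$ be the largest odd integer not
exceeding $n/k$. Composing the Chebyshev polynomial of degree $j$ with $(P-P(x))/2$, we
get $1/\rho_n(x)\ge j/(2\rho_k(x))$. Part (iii) follows from \eqref{PF}, \eqref{harnack}
and the bound $|F(y+ih)|\le\sqrt2M_n(y,h)$.

To prove (iv), let $\deg P\le n$ and $\|P\|_S\le1$, and apply the construction to
$(P-P(x))/2$. Then $u(x)=0$, and so
\[
u(x+ih)/h\le\lim_{\eta\downarrow0}u(x+i\eta)/\eta\le|F'(x)|\le\sqrt2/\rho_n(x).
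\]
By \eqref{PF}, we can take $c_0=1+2e^{3\sqrt2}$. Finally, (v) follows from (iv) and
Cauchy's estimate at $y$.
\end{proof}

\begin{lemma}\label{peak}
If $x\in S$, $h\ge3\rho_n(x)$ and $|z-x|\le h$, then there is a complex polynomial $G$ of
degree $<n$ such that $G(z)=1$ and
\[
|G(y)|\le c\,M_n(x,h)^{18}\,(1+|y-x|/h)^{-1},\qquad y\in S .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(i), there are a polynomial $U$ of degree $\le n$ and a point
$\zeta_0$ with $\|U\|_S\le1$, $|\zeta_0-x|\le h$ and $|U(\zeta_0)|\ge3$. One of the points
$\zeta\in\{x,\zeta_0\}$ satisfies $|U(z)-U(\zeta)|\ge1$. Put
\[
G(y):=\frac{U(y)-U(\zeta)}{y-\zeta}\cdot\frac{z-\zeta}{U(z)-U(\zeta)} .
\]
For $y\in S$ with $|y-x|\ge2h$, we have $|G(y)|\le8M_n(x,h)h/|y-x|$. On the circle
$|y-x|=2h$, and hence inside it, $|G(y)|\le4M_n(x,2h)$. Finally,
$M_n(x,2h)\le(2M_n(x,h))^{18}$ by Lemma~\ref{basic}(iii).
\end{proof}

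For the rest of this section, $w$ is doubling on $S$, and $s\in\N$ is the least integer
with $2^s\ge L$. Iterating the definition gives
\begin{equation}\label{iter}
w_n(x)\le w_k(x)\le c\,\bigl(n/(k+1)\bigr)^sw_n(x),\qquad0\le k<n .
\end{equation}

\begin{lemma}\label{tempered}
If $x,y\in S$ and $R\ge\max\{\rho_n(x),|x-y|\}$, then
\begin{equation}\label{t1}
w(x,R)\le c\,(R/\rho_n(x))^s\,w_n(y).
\end{equation}
Moreover,
\begin{equation}\label{t2}
w(x,\lambda h)\le c\lambda^sw(x,h),\qquad h>0,\ \lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k:=\lfloor n\rho_n(x)/(24c_0R)\rfloor<n$. If $k\ge1$, then parts (ii) and (v) of
Lemma~\ref{basic} give $\rho_k(x)\ge4c_0R$ and $\rho_k(y)\ge2R$. Hence
$w(x,R)\le w_k(y)$, and this is also true for $k=0$. Now \eqref{t1} follows from
\eqref{iter}.

By Lemma~\ref{basic}(ii), there is a largest $n\ge0$ with $\rho_n(x)>h$. Then
$w(x,\lambda h)\le c\lambda^sw_n(x)$ by \eqref{t1} (trivially if $n=0$), and
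$w_n(x)\le Lw_{n+1}(x)\le Lw(x,h)$. This proves \eqref{t2}.
\end{proof}

The next lemma is a weighted inequality of Bernstein--Walsh type. For $A^*$ weights on an
interval, it is close to the comparison of $\|wP\|$ with $\|w_nP\|$ in \cite{mt2000}.

\begin{lemma}\label{BW}
Let $m:=(s+1)(19s+1)$. If $P\in\Pi_{n+1}$, $x\in S$ and $|z-x|\le h$, then
\[
|P(z)|\le\frac{c\,M_{mn}(x,h)}{\max\{w(x,h),w_n(x)\}}\,\|wP\| .
\]
\end{lemma}

\begin{proof}
We first prove this with $A:=\|w_nP\|_S$ in place of $\|wP\|$. Put
$R:=\max\{h,3\rho_n(x)\}$, and let $G$ be given by Lemma~\ref{peak} for $x$, $R$ and $z$.
By \eqref{t1} with radius $R+|y-x|$,
\[
|P(y)|\le\frac A{w_n(y)}\le\frac{cA}{w(x,R)}\Bigl(\frac R{\rho_n(x)}\Bigr)^s
\Bigl(1+\frac{|y-x|}R\Bigr)^s,\qquad y\in S .
\]
By Lemma~\ref{basic}(i), (iii) and (iv), $R/\rho_n(x)\le M_n(x,R)\le cM_n(x,h)$. Hence
$\|PG^s\|_S\le cAM_n(x,h)^{19s}/w(x,R)$. Since $PG^s$ has degree $\le(s+1)n$ and equals
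$P(z)$ at $z$,
\begin{equation}\label{withA}
|P(z)|\le cA\,M_{(s+1)n}(x,h)^{19s+1}/w(x,R)\le cA\,M_{mn}(x,h)/w(x,R).
\end{equation}

It remains to show that $A\le c\|wP\|$. Choose $x\in S$ with $w_n(x)|P(x)|\ge A/2$. By
\eqref{withA} and Lemma~\ref{basic}(iv), $|P|\le cA/w_n(x)$ in the disc with center $x$
and radius $\rho_{mn}(x)$. By the Schwarz lemma and Lemma~\ref{basic}(ii), there is
$l=l(L)\in\N$ such that $|P(y)|\ge A/(4w_n(x))$ for $|y-x|\le\rho_{lmn}(x)$. Therefore
$\|wP\|\ge Aw_{lmn}(x)/(4w_n(x))\ge cA$ by \eqref{iter}.
\end{proof}

\section{Auxiliary results}

We first recall the classical reduction to $n+1$ points.

\begin{lemma}\label{helly}
Let $D\subset\R$ be infinite and $v:D\to[0,\infty)$. There is $Q\in\Pi_n$ with
$|f-Q|\le v$ on $D$ if and only if $|[X]f|\le\sum_{x\in X}v(x)/|\pi_X'(x)|$ for all
$X\subset D$ with $\#X=n+1$. In particular,
\begin{equation}\label{dual}
E_n(f)_w=\sup_{\#X=n+1}|[X]f|\big/|X|_w .
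\end{equation}
\end{lemma}

\begin{proof}
The restriction of $\Pi_n$ to $X$ is the kernel of $[X]$. So the condition says that any
$n+1$ of the closed convex sets $\{Q\in\Pi_n:|f(x)-Q(x)|\le v(x)\}$, $x\in D$, have a
common point. Any $n$ of them have compact intersection, and Helly's theorem applies.
\end{proof}

Let $g_t(x):=(x-t)_+^{r-1}/(r-1)!$. If $\#X=n+1$ and $1\le r\le n$, then Peano's formula
reads
\begin{equation}\label{peano}
[X]f=\int_\R H(t)f^{(r)}(t)\,dt,\qquad H(t):=[X]g_t .
\end{equation}
The following estimate is the key to \eqref{main1}. There is no restriction on the
position of the nodes.

\begin{theorem}\label{kernel}
If $\#X=n+1$, $1\le r\le n$, $x\in X$ and $Z:=X\setminus\{x\}$, then
\[
\int_\R\bigl|H(t)\,\pi_Z^{(r)}(t)\bigr|\,dt\le20\,r\log(n+1).
\]
\end{theorem}

We need two lemmas. In what follows, $\xi_0,\xi_1,\dots$ are independent exponential
random variables with mean one.

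\begin{lemma}\label{onestep}
Let $x,z_1,\dots,z_m$ be real numbers, not necessarily distinct, and $m\ge1$. For $t$
different from all of them, put
\[
\Xi(t):=\sum_{k=1}^m\frac{\xi_k}{t-z_k},\qquad
\phi(t):=\Prob\Bigl(\Xi(t)+\frac{\xi_0}{t-x}>0\Bigr)-\Prob\bigl(\Xi(t)>0\bigr).
\]
Then the total variation of $\phi$ is at most $4+8\lceil\log_2m\rceil$.
\end{lemma}

\begin{proof}
Let $P(z):=\prod_k(z-z_k)$, and call the components of $\R\setminus\{x,z_1,\dots,z_m\}$
cells. Conditioning on $\Xi(t)$ shows that the density of $\Xi(t)+\xi_0/(t-x)$ at $0$
equals $(t-x)\phi(t)$. Since $\Ex\exp(-iy\xi_k/(t-z))=(t-z)/(t+iy-z)$, Fourier inversion
gives
\[
\phi(t)=\frac{P(t)}{2\pi}\int_\R\frac{dy}{(t+iy-x)P(t+iy)} .
\]
By Cauchy's theorem, the integral is constant on each cell. So on each cell $\phi$ has
constant sign and $|\phi|$ is a multiple of the log-concave function $|P|$. Hence the
variation of $\phi$, jumps included, is at most $2\sum_J\|\phi\|_J$, summed over the cells
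$J$. On the unbounded cells $\phi=0$, and on the cells with endpoint $x$ we use
$|\phi|\le1$.

Every other cell lies between two consecutive zeros of $P$, and there $|\phi|$ is largest
at the critical point $a$ of $P$. Put $\delta_a:=\bigl(\sum_k(a-z_k)^{-2}\bigr)^{-1/2}$.
The variable $\Xi(a)$ has a log-concave density and variance $\delta_a^{-2}$. A
log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$ (see \cite{bc}).
Conditioning on $\xi_0$, we obtain
\[
|\phi(a)|\le\delta_a/|a-x| .
\]
Next, $P(z)/P'(z)=z/m+b-\sum_a\delta_a^2/(z-a)$, where $b\in\R$ and $a$ runs over the
zeros of $P'$ that are not zeros of $P$. Take imaginary parts at $z=x+iy$, $y>0$, and let
$\nu(y):=\#\{k:|z_k-x|\le y\}$. Since $|\Im(P'/P)(x+iy)|\ge\nu(y)/(2y)$, we get
\begin{equation}\label{herglotz}
\sum_a\frac{\delta_a^2}{(a-x)^2+y^2}\le\frac1y\Bigl|\frac P{P'}(x+iy)\Bigr|
\le\frac2{\nu(y)} .
\end{equation}
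Let $a_1<a_2<\dots$ be the critical points in the remaining cells to the right of $x$.
There are fewer than $m$ of them, and $\nu(a_j-x)\ge j$. With $y=a_j-x$,
\eqref{herglotz} yields $\sum_{l\ge j}\phi(a_l)^2\le4/j$. By the Cauchy--Schwarz
inequality, $\sum_{j\le l<2j}|\phi(a_l)|\le2$, and so
$\sum_l|\phi(a_l)|\le2\lceil\log_2m\rceil$. The cells to the left of $x$ are treated in
the same way.
\end{proof}

We identify a set $X$ of $m$ real numbers with the diagonal matrix having these entries.
Let $Y_r(X)$ be the spectrum of the compression of $X$ to a uniformly distributed random
subspace of $\C^m$ of codimension $r$. The next lemma is a special case of a formula in
\cite{met}; we include a short proof.

\begin{lemma}\label{corner}
For $1\le r\le m$, the mean counting measure of $Y_r(X)$ has density $(L_Xg_t)^{(r)}(t)$.
\end{lemma}

\begin{proof}
The case $r=m$ is trivial. Let $e_j(x):=x^j/j!$, $V(X):=\det[e_j(x_i)]_{i,j=0}^{m-1}$ and
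\[
D_X(f_0,\dots,f_{m-1}):=\det[f_j(x_i)]/V(X)
=\det\bigl[(L_Xf_j)^{(k)}(0)\bigr]_{j,k=0}^{m-1}.
\]
By \cite{bar}, $Y=Y_1(X)$ has density $V(Y)/V(X)$ on the box
$x_0<y_0<x_1<\dots<y_{m-2}<x_{m-1}$. Subtracting consecutive rows, we therefore get
$D_X(1,f_1,\dots,f_{m-1})=\Ex D_Y(f_1',\dots,f_{m-1}')$. A compression of codimension $r$
is the result of $r$ compressions of codimension one, and so
\[
D_X(e_0,\dots,e_{r-1},f_r,\dots,f_{m-1})
=\Ex D_{Y_r(X)}\bigl(f_r^{(r)},\dots,f_{m-1}^{(r)}\bigr).
\]
Let $\psi$ be continuous with compact support, and take
$f_{r+j}:=e_{r+j}+\e\int\psi(t)e_j(t)g_t\,dt$. The right-hand side becomes
$\Ex\prod_{y\in Y_r(X)}(1+\e\psi(y))$. Comparing the coefficients of $\e$ gives
\[
\Ex\sum_{y\in Y_r(X)}\psi(y)=\int\psi(t)\sum_{j<m-r}e_j(t)(L_Xg_t)^{(r+j)}(0)\,dt
=\int\psi(t)(L_Xg_t)^{(r)}(t)\,dt . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
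Newton's formula gives $L_Xg_t-L_Zg_t=H(t)\pi_Z$. Hence, by Lemma~\ref{corner},
\[
\Phi(t):=\int_{-\infty}^tH\pi_Z^{(r)}
=\Ex\,\#\{y\in Y_r(X):y<t\}-\Ex\,\#\{y\in Y_r(Z):y<t\},
\]
and we have to estimate the total variation of $\Phi$.

Let $n_+$ denote the number of positive eigenvalues. Suppose that $A$ is an invertible
Hermitian matrix, that $W^*A^{-1}W$ is invertible, and that the columns of $J$ form an
orthonormal basis of the orthogonal complement of the range of $W$. The square matrix
$(J,\ A^{-1}W)$ is invertible, and congruence by it takes $A$ to
$J^*AJ\oplus W^*A^{-1}W$. Consequently,
\begin{gather}
n_+(A)=n_+(J^*AJ)+n_+(W^*A^{-1}W),\label{inertia}\\
A^{-1}-A^{-1}W(W^*A^{-1}W)^{-1}W^*A^{-1}=J(J^*AJ)^{-1}J^*.\label{schur}
\end{gather}

Fix $t\notin X$ and put $A:=tI-Z$. Let $U$ be an $n\times r$ matrix and $v\in\C^r$ a
vector, with independent standard complex Gaussian entries, and let $\Gamma:=U^*A^{-1}U$.
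The range of a Gaussian matrix is uniformly distributed, and all the matrices that we
invert are almost surely invertible. Apply \eqref{inertia} to $tI-Z$ and $U$, and to
$tI-X$ and the matrix $U$ with the additional row $v^*$. This gives
\[
\Phi(t)=\chi_{(x,\infty)}(t)
-\Ex\Bigl(n_+\Bigl(\Gamma+\frac{vv^*}{t-x}\Bigr)-n_+(\Gamma)\Bigr).
\]
The law of $\Gamma$ is invariant under unitary conjugation. So we may replace $v$ by
$(|v|,0,\dots,0)^\top$, and then the two matrices differ only in the upper left entry.
Write $U=(u,W)$, where $u$ is the first column. By \eqref{schur}, the Schur complement of
the block $W^*A^{-1}W$ in $\Gamma$ is
\[
\Xi(t):=u^*J\,(tI-J^*ZJ)^{-1}J^*u .
\]
Given $W$, this variable is distributed as $\sum_l\xi_l/(t-y_l)$. Here
$Y=\{y_1,\dots,y_{n-r+1}\}$ is the spectrum of $J^*ZJ$, which has the law of
$Y_{r-1}(Z)$. Since inertia is additive under Schur complementation,
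\[
\Phi(t)=\chi_{(x,\infty)}(t)-\Ex\Bigl(\Prob\Bigl(\Xi(t)+\frac{|v|^2}{t-x}>0\Bigm|Y\Bigr)
-\Prob\bigl(\Xi(t)>0\bigm|Y\bigr)\Bigr).
\]
Now $|v|^2$ is a sum of $r$ independent exponential variables. Adding them one at a time,
we obtain
\[
\Phi(t)=\chi_{(x,\infty)}(t)-\Ex\sum_{k=1}^r\phi_{Y,k}(t),
\]
where $\phi_{Y,k}$ is the function from Lemma~\ref{onestep} whose points $z_l$ are the
elements of $Y$ together with $k-1$ copies of $x$. There are at most $n$ such points. The
law of $Y$ does not depend on $t$, and each fixed $t\notin X$ almost surely lies outside
$Y$. Therefore the variation of $\Phi$ is at most
$1+r(4+8\lceil\log_2n\rceil)\le20r\log(n+1)$.
\end{proof}

\section{Direct theorems}

\begin{theorem}\label{direct1}
For every weight $w$ and all $n\ge r\ge1$,
\[
E_n(f)_w\le20\,r\log(n+1)\,K_r(f,n)_w .
\]
In particular, \eqref{main1} holds.
\end{theorem}

\begin{proof}
It is enough to prove \eqref{main1}. Let $X$ be a set of $n+1$ points at which $w>0$.
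For $P\in\Pi_{n+1}$, Lagrange's formula gives
\begin{equation}\label{lagr}
P^{(r)}=\sum_{x\in X}\frac{P(x)}{\pi_X'(x)}\,\pi_{X\setminus\{x\}}^{(r)},
\qquad\text{and so}\qquad
B_{n,r}\le\sum_{x\in X}\frac{|\pi_{X\setminus\{x\}}^{(r)}|}{w(x)|\pi_X'(x)|} .
\end{equation}
If $|f^{(r)}|\le B_{n,r}$, then \eqref{peano} and Theorem~\ref{kernel} yield
$|[X]f|\le20r\log(n+1)\,|X|_w$. It remains to use \eqref{dual}.
\end{proof}

The same argument gives a pointwise comparison theorem, which applies to integral norms.

\begin{corollary}\label{Lp}
Let $n\ge r$, $1\le p<\infty$, $P_1,\dots,P_l\in\Pi_{n+1}$ and
$f^{(r-1)}\in\mathrm{AC}_{\rm loc}(\R)$. If
$|f^{(r)}|\le\bigl(\sum_k|P_k^{(r)}|^p\bigr)^{1/p}$ a.e., then there is $Q\in\Pi_n$ such
that
\[
|f-Q|\le20\,r\log(n+1)\Bigl(\sum_k|P_k|^p\Bigr)^{1/p}\quad\text{on }\R .
\]
Hence $\|f-Q\|_{\mathbb L_p(\mu)}\le20r\log(n+1)
\bigl(\sum_k\|P_k\|_{\mathbb L_p(\mu)}^p\bigr)^{1/p}$ for every Borel measure $\mu$.
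\end{corollary}

\begin{proof}
Let $v:=(\sum_k|P_k|^p)^{1/p}$. By the identity in \eqref{lagr} and Minkowski's
inequality, $|f^{(r)}|\le\sum_{x\in X}v(x)|\pi^{(r)}_{X\setminus\{x\}}|/|\pi_X'(x)|$ for
every $X$ with $\#X=n+1$. Now apply \eqref{peano}, Theorem~\ref{kernel} and
Lemma~\ref{helly}.
\end{proof}

For doubling weights on compact sets, the logarithm disappears once the degree is
multiplied by a constant.

\begin{theorem}\label{direct2}
Let $S\subset\R$ be an infinite compact set, let $w$ be doubling on $S$ with constant $L$,
and let $n\ge r\ge1$. There is $c=c(r,L)$ such that
\[
E_N(f)_w\le c\,\w_r(f,n)_w\quad\text{and}\quad E_N(f)_w\le c\,K_r(f,n)_w,
\qquad N\ge cn .
\]
\end{theorem}

We deduce both estimates from the following lemma. For $T\subset S$ with $\#T=r+1$,
smallest point $a$ and diameter $d$, put
\[
\kappa_n(T):=\frac{M_n(a,d)}{w(a,d)\,d^r} .
\]

\begin{lemma}\label{mainlemma}
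Under the assumptions of Theorem~\ref{direct2},
\[
E_N(f)_w\le c\sup_T\frac{|[T]f|}{|T|_w+\kappa_n(T)},\qquad N\ge cn .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{direct2}]
Let $t\in T$. By \eqref{t1}, $w(a,d)\le w(t,2d)\le c(1+d/\rho_n(t))^sw_n(t)$. By
Lemma~\ref{basic}(i) and (iii), $d/\rho_n(t)\le M_n(t,d)\le(2M_n(a,d))^9$. Therefore
\[
\frac1{w_n(t)\rho_n(t)^r}\le\frac{c\,(1+d/\rho_n(t))^{r+s}}{w(a,d)\,d^r}
\le c\,\kappa_{9(r+s)n}(T),
\]
and the first estimate follows from Lemma~\ref{mainlemma} with $9(r+s)n$ in place of $n$.

Next, Cauchy's estimate and Lemmas~\ref{BW} and \ref{basic}(iii) give
\[
\|B_{n,r}\|_{[a,a+d]}\le\frac{c\,M_{mn}(a,2d)}{w(a,d)\,d^r}\le c\,\kappa_{18mn}(T).
\]
For any admissible $g$ in \eqref{K}, we have
$|[T]f|\le|T|_w\|w(f-g)\|+\|g^{(r)}\|_{\mathbb L_\infty[a,a+d]}$. Hence
$|[T]f|\le c\,(|T|_w+\kappa_{18mn}(T))K_r(f,n)_w$, and the second estimate follows.
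\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $X=\{x_0<\dots<x_N\}$, with $w>0$ on $X$. Put
\[
\mu_i:=\frac1{w(x_i)|\pi_X'(x_i)|},\qquad T_j:=\{x_j,\dots,x_{j+r}\},\qquad
d_j:=x_{j+r}-x_j,
\]
so that $|X|_w=\sum_i\mu_i$. The recursion for divided differences gives
$[X]=\sum_{j=0}^{N-r}b_j[T_j]$, where $b_j$ has the sign $(-1)^{N-r-j}$. The coefficient of
$f(x_i)$ in $b_j[T_j]f$ thus has the sign $(-1)^{N-i}$ for every $j$. There is no
cancellation, and so
\begin{equation}\label{nocancel}
\sum_j|b_j|\,|T_j|_w=|X|_w .
\end{equation}
In view of \eqref{dual} and \eqref{nocancel}, it suffices to prove that
\begin{equation}\label{goal}
\sum_j|b_j|\,\kappa_n(T_j)\le c\,|X|_w .
\end{equation}
Write $M_{(j)}:=M_n(x_j,d_j)$ and $\mathcal J:=\{j:d_j\ge3\rho_n(x_j)\}$. If
$j\notin\mathcal J$, then $M_{(j)}\le c$ by Lemma~\ref{basic}(iii) and (iv), and so
$\kappa_n(T_j)\le c/(w(x_j)d_j^r)\le c|T_j|_w$. These terms are covered by
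\eqref{nocancel}. We estimate the others in three steps.

\smallskip
\noindent{\bf Step 1: a bound for $b_j$.}
Fix $j\in\mathcal J$, write $d:=d_j$, and let $z_0:=x_j+d/2$. Put
$\psi(x):=\prod_{j<l<j+r}(x-x_l)$ and $\Omega:=\pi_X/\psi$. The function
$g:=\psi\chi_{(z_0,\infty)}$ vanishes on $T_l$ for $l<j$, and coincides with
$\psi\in\Pi_r$ on $T_l$ for $l>j$. Also $[T_j]g=1/d$. Hence, by the residue theorem,
\[
b_j=d\,[X]g=d\sum_{i\ge j+r}\frac1{\Omega'(x_i)}
=-\frac d{2\pi}\int_\R\frac{dy}{\Omega(z_0+iy)} .
\]
All zeros of $\Omega$ are real, and $z_0\pm d/2$ are among them. Therefore
$|\Omega(z_0+iy)|\ge|\Omega(z_0)|(1+4y^2/d^2)$, and
\begin{equation}\label{bj}
|b_j|\le d^2/(4|\Omega(z_0)|).
\end{equation}

\smallskip
\noindent{\bf Step 2: a bound for $\Omega(z_0)$.}
Let $G$ be given by Lemma~\ref{peak} for $x_j$, $d$ and $z_0$. Let $F$ and $u=\log|F|$ be
associated, as in Section~3, with a polynomial that attains $M_{(j)}$ in the upper
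half-disc. Put
\[
p:=r+s+1,\qquad q:=60(18p+2),\qquad\theta_{ij}:=(1+|x_i-x_j|/d_j)^{-1},
\]
and assume that $N\ge(p+q)n+r$. Let $Q(z)$ be either $G(z)^pF(z)^q$ or
$G(z)^p\,\overline{F(\bar z)}^{\,q}$. Then $\deg Q<\deg\Omega$, and so
\[
\frac{Q(z)}{\Omega(z)}=\sum_{i\le j\ \text{or}\ i\ge j+r}
\frac{Q(x_i)\psi(x_i)}{\pi_X'(x_i)(z-x_i)} .
\]
For these $i$ and for $|z-z_0|=d/4$, we have
\begin{gather*}
|Q(x_i)|\le cM_{(j)}^{18p}\theta_{ij}^p,\qquad|\psi(x_i)|\le(d/\theta_{ij})^{r-1},\qquad
|z-x_i|\ge d/(8\theta_{ij}),\\
1/|\pi_X'(x_i)|=\mu_iw(x_i)\le c\mu_i\theta_{ij}^{-s}w(x_j,d),
\end{gather*}
the last estimate by \eqref{t2}. We use the first choice of $Q$ on the upper half of the
circle and the second choice on the lower half. This gives
\[
\Bigl|\frac{G(z)^p}{\Omega(z)}\Bigr|\le c\,w(x_j,d)\,d^{r-2}M_{(j)}^{18p}\,
e^{-q\,u(\Re z+i|\Im z|)}\sum_i\mu_i\theta_{ij}^3,\qquad|z-z_0|=d/4 .
\]
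By \eqref{harnack} and \eqref{PF}, $u(\Re z+i|\Im z|)\ge(9d)^{-1}|\Im z|\log M_{(j)}$. The
mean of $|\Im z|$ over the circle is $d/(2\pi)$, so the mean of the left-hand side is at
least $\frac1{60}\log M_{(j)}$. The function $\log|G^p/\Omega|$ is subharmonic in the
disc, and $G(z_0)=1$. Therefore
\[
\frac1{|\Omega(z_0)|}\le c\,w(x_j,d)\,d^{r-2}M_{(j)}^{-2}\sum_i\mu_i\theta_{ij}^3 .
\]
Together with \eqref{bj}, this yields
\begin{equation}\label{term}
|b_j|\,\kappa_n(T_j)\le c\sum_i\mu_i\,\theta_{ij}^3/M_{(j)},\qquad j\in\mathcal J .
\end{equation}

\smallskip
\noindent{\bf Step 3: summation.}
Fix $i$, and put $\rho:=\rho_n(x_i)$ and $R_j:=d_j+|x_i-x_j|=d_j/\theta_{ij}$. For
$j\in\mathcal J$ we have $R_j\ge\rho/(2c_0)$. Indeed, if $R_j\le\rho/2$, then
$R_j\ge d_j\ge\rho_n(x_j)\ge\rho/(2c_0)$ by Lemma~\ref{basic}(v). By
Lemma~\ref{basic}(i) and (iii),
\[
1+\log^+(R_j/\rho)\le1+\log M_n(x_i,R_j)\le c\,\theta_{ij}^{-1}\log(2M_{(j)}).
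\]
Since $\log^2(2M)\le cM$ for $M\ge1$, it follows that
\[
\theta_{ij}^3/M_{(j)}\le c\,\theta_{ij}\bigl(1+\log^+(R_j/\rho)\bigr)^{-2}.
\]
The intervals $(x_j,x_{j+r})$ cover each point at most $r$ times, and the $j$th one lies
in $[x_i-R_j,x_i+R_j]$. So, for each integer $l$, the sum of $\theta_{ij}=d_j/R_j$ over
all $j$ with $2^l\le R_j/\rho<2^{l+1}$ is at most $4r$. Summing over
$l\ge-\log_2(4c_0)$, we get $\sum_{j\in\mathcal J}\theta_{ij}^3/M_{(j)}\le c$. Now
\eqref{goal} follows from \eqref{term}.
\end{proof}

\section{Inverse theorems}

For an arbitrary weight, the role of $(k/n)^r$ is played by
\[
\gamma_{k,n}:=\|B_{k,r}/B_{n,r}\|,\quad r\le k\le n,\qquad\gamma_{r-1,n}:=0 .
\]
These numbers are nondecreasing in $k$, and $\gamma_{n,n}=1$.

\begin{theorem}\label{inverse}
Let $n\ge r\ge1$.
\begin{enumerate}[\rm(i)]
\item For every weight $w$,
\[
K_r(f,n)_w\le9\sum_{k=r}^n(\gamma_{k,n}-\gamma_{k-1,n})\,E_k(f)_w .
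\]
\item If $w$ is doubling on an infinite compact set $S\subset\R$, with constant $L$, then
\[
\w_r(f,n)_w\le c(r,L)\,n^{-r}\sum_{k=r}^nk^{r-1}E_k(f)_w .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts follow from the usual telescoping argument, in the following form. Let
$0=\gamma_{r-1}<\gamma_r\le\dots\le\gamma_n=1$, and let $\Phi$ be a seminorm such that
$\Phi(f)\le\|wf\|$ for all $f$ and $\Phi(P)\le\gamma_k\|wP\|$ for $P\in\Pi_{k+1}$. We claim
that
\begin{equation}\label{telescope}
\Phi(f)\le9\sum_{k=r}^n(\gamma_k-\gamma_{k-1})E_k(f)_w .
\end{equation}
For $0<\tau\le1$, let $k(\tau)$ be the largest $k$ with $\gamma_k\le\tau$, and put
$e(\tau):=E_{k(\tau)+1}(f)_w$. The function $e$ is nonincreasing, and its integral is the
sum in \eqref{telescope}. Let $P_j$ be a best approximation to $f$ from
$\Pi_{k(2^{-j})+1}$. Then $\Phi(P_j)=0$ for large $j$, and so
\[
\Phi(f)\le\Phi(f-P_0)+\sum_{j\ge0}\Phi(P_j-P_{j+1})
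\le e(1)+\sum_{j\ge0}2^{1-j}e(2^{-j-1})\le9\int_0^1e(\tau)\,d\tau .
\]

Part (i) follows at once, because $K_r(P,n)_w\le\|P^{(r)}/B_{n,r}\|\le\gamma_{k,n}\|wP\|$
for $P\in\Pi_{k+1}$.

For (ii), we apply \eqref{telescope} with $\gamma_k=\min\{1,c(k/n)^r\}$, $k\ge r$. So we
must show that
\begin{equation}\label{bern}
\w_r(P,n)_w\le c(k/n)^r\qquad\text{if }P\in\Pi_{k+1},\ \|wP\|\le1 .
\end{equation}
This is trivial if $n<mk$, where $m$ is as in Lemma~\ref{BW}. Let $n\ge mk$,
$T=\{t_0,\dots,t_r\}\subset S$ and $h_i:=\rho_{mk}(t_i)$. Let $D$ be the union of the
discs $|z-t_i|<h_i/4$, and suppose that $z\in\partial D$ lies on the $i$th circle. If
$|t_j-t_i|\le h_i/2$, then $|z-t_j|\ge h_j/4\ge h_i/(8c_0)$ by Lemma~\ref{basic}(v).
Otherwise $|z-t_j|\ge h_i/4$. Also, $|P(z)|\le c/w_k(t_i)$ by Lemmas~\ref{BW} and
\ref{basic}(iv). Therefore
\[
|[T]P|=\frac1{2\pi}\Bigl|\int_{\partial D}\frac{P(z)}{\pi_T(z)}\,dz\Bigr|
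\le\sum_{i=0}^r\frac c{w_k(t_i)h_i^r}
\le c\Bigl(\frac kn\Bigr)^r\sum_{i=0}^r\frac1{w_n(t_i)\rho_n(t_i)^r},
\]
where we used $w_n\le w_k$ and Lemma~\ref{basic}(ii). This proves \eqref{bern}.
\end{proof}

Combining the direct and inverse theorems (and summing by parts in
Theorem~\ref{inverse}(i)), we obtain the following description of rates.

\begin{corollary}
If $w$ is doubling on an infinite compact set $S\subset\R$, in particular if $w=\chi_S$,
and $0<\alpha<r$, then
\[
E_n(f)_w=O(n^{-\alpha})\iff\w_r(f,n)_w=O(n^{-\alpha}).
\]
If $w$ is any weight with $\gamma_{k,n}=O((k/n)^\beta)$, and $0<\alpha<\beta$, then
\[
E_n(f)_w=O(n^{-\alpha})\ \Longrightarrow\ K_r(f,n)_w=O(n^{-\alpha})
\ \Longrightarrow\ E_n(f)_w=O(n^{-\alpha}\log n).
\]
\end{corollary}

\section{Appendix}

We show that the logarithm in Theorem~\ref{direct1} is needed even for unweighted
approximation on compact sets. It follows that, in the second estimate of
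Theorem~\ref{direct2}, the condition $N\ge cn$ cannot be replaced by $N\ge n$.

\begin{theorem}\label{sharp}
For every $r\in\N$ there is $c_r>0$ with the following property. For each $n>r$, there
are a finite union of intervals $S$ and a function $f$ such that, for $w=\chi_S$,
\[
|f^{(r)}|\le B_{n,r}\ \text{ a.e.}\qquad\text{and}\qquad E_n(f)_w\ge c_r\log(n+1).
\]
\end{theorem}

\begin{proof}
Let $X$ consist of $x_0:=0$ and $x_k:=\e^{n-k}$, $1\le k\le n$. Let
$P:=\pi_{X\setminus\{0\}}$ and $S:=X+[-\delta,\delta]$. With $H$ as in \eqref{peano},
choose $f$ so that $f^{(r)}=|P^{(r)}|\operatorname{sgn}H/\|P\|_S$. Then
$|f^{(r)}|\le B_{n,r}$, and \eqref{dual} gives
\[
E_n(f)_w\ge\frac1{\|P\|_S\,|X|_w}\int_\R|HP^{(r)}| .
\]
As $\e\to0$, we have $|\pi_X'(x_k)|=(1+o(1))\,x_k^k\prod_{l>k}x_l$ for $k\ge1$, while
$\|P\|_X=|\pi_X'(0)|=\prod_{l\ge1}x_l$. So $\|P\|_X|X|_w\to2$. Hence $\|P\|_S|X|_w\le3$ if
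$\e$, and then $\delta$, are small enough.

Fix $r<m\le n$ and let $t=x_m\tau$, $0<\tau<1$. In the sum
$H(t)=\sum_{k\ge m}g_t(x_k)/\pi_X'(x_k)$, the term $k=m$ dominates as $\e\to0$. Also,
$P(x_m\tau)/(x_m^m\prod_{l>m}x_l)\to\pm\tau^{m-1}(\tau-1)$, together with all derivatives
in $\tau$. Therefore
\[
x_m|H(t)P^{(r)}(t)|\ \longrightarrow\
\frac{(1-\tau)^{r-1}}{(r-1)!}\Bigl|\frac{d^r}{d\tau^r}(\tau^m-\tau^{m-1})\Bigr|
=\binom{m-1}{r-1}\Bigl|\frac d{d\tau}\bigl(\tau^{m-r}(1-\tau)^r\bigr)\Bigr| .
\]
The integral of this limit over $(0,1)$ equals
\[
\frac{2r}m\binom mr\Bigl(\frac rm\Bigr)^r\Bigl(1-\frac rm\Bigr)^{m-r}
\ge\frac{2re^{-r}}m .
\]
Applying Fatou's lemma on each interval $(x_{m-1},x_m)$, we conclude that
\[
\liminf_{\e\to0}\int_\R|HP^{(r)}|\ge2re^{-r}\sum_{m=r+1}^n\frac1m,
\]
and the theorem follows.
\end{proof}

\end{document}
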